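\documentclass[11pt, a4paper]{article}
\usepackage[centering]{geometry}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\etal}{\emph{et~al.}}
\DeclareMathOperator{\NVD}{NVD}
\DeclareMathOperator{\FVD}{FVD}
\DeclareMathOperator{\VD}{VD}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Optimal Deterministic Time-Space Trade-offs\\
for Higher-Order Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ planar sites in general position, stored in
read-only memory. An \emph{$s$-workspace} algorithm has $O(s)$ words of
writable memory, that is, $O(S)$ bits for $S=s\log n$. For
$K\in O(\sqrt s)$, such an algorithm can report the edges of the Voronoi
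diagrams of order $1,\dots,K$ for $P$ in time
$O\bigl(\frac{n^2K^5}{s}(\log s+K\log K)\bigr)$
[Banyassady \etal, JoCG'18].

We give a deterministic algorithm for all $s\le n$ and all $K<n$. It
reports the vertices of these diagrams in time
$O(n^2/S+n^2K^2/S^3+nK^2+n\log n)$. If the diagrams must appear one after
another, it takes time $O(n^2K/S+n^2K^2/S^2+nK^2+nK\log n)$. We prove that
both bounds are optimal for every $K$ and every $s\le n/\log^2n$, even
among randomized algorithms. In particular, the Delaunay triangulation
can be found deterministically in $O(n^2/\log n)$ time with $O(1)$ words.
We can also report the edges with both endpoints, one diagram after
another, in time $O((n^2K/s+n^2K^2/s^2)\log(s+1)+nK^2)$. This saves a
factor of $K^4$ over the earlier bound, removes the restriction on $K$,
and is optimal up to logarithmic factors.
\end{abstract}

\section{Introduction}

An algorithm that can neither store nor rearrange its input has to read
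it repeatedly, and a \emph{time-space trade-off} tells us how much this
costs. For sorting, the answer is known: with $S$ bits of memory,
$\log n\le S\le n/\log n$, the time is
$\Theta(n^2/S)$~\cite{BC82,Beame91,PR98}. The same holds for planar convex
hulls~\cite{DE14}. In this paper, we determine the trade-off for the
family of Voronoi diagrams up to a given order.

We use the limited workspace model~\cite{AMRW11,Survey}. A set $P$ of $n$
\emph{sites} is given in a read-only array with random access. For a
parameter $s\in\{1,\dots,n\}$, the workspace has $O(s)$ words of
$\Theta(\log n)$ bits, and we write $S=s\log n$. Word operations, and
algebraic tests of constant degree on $O(1)$ sites, take constant time.
The output is a write-only stream.\footnote{Like Banyassady
\etal~\cite{B+18}, we run the algorithm of Chan and
Tsakalidis~\cite{CT16} on $O(s)$ stored sites, with unit-cost arithmetic.
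Its state is determined by these sites and a step counter, so our lower
bounds apply under this convention as well.}

Let $\VD^k(P)$ be the Voronoi diagram of order $k$. Its extreme cases are
the nearest site diagram $\NVD(P)=\VD^1(P)$ and the farthest site diagram
$\FVD(P)=\VD^{n-1}(P)$. Given $K\in\{1,\dots,n-1\}$, we want to compute
$\VD^1(P),\dots,\VD^K(P)$. Two kinds of output are in use. Korman
\etal~\cite{K+18} report the \emph{vertices}. For us, the record of a
vertex consists of the order $k$, the indices of its three sites, and the
number ($k-1$ or $k-2$) of sites inside their circle. It determines the
sites and the directions of the three incident edges. Banyassady
\etal~\cite{B+18} report the \emph{edges}. For us, an edge is given by its
order, its two sites, and the records of its endpoints. We say that the
output is \emph{ordered} if, as in~\cite{B+18}, each diagram is complete
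before the next higher order begins.

\paragraph{Previous Work and Our Results.}
With unrestricted memory, the first $K$ diagrams can be found in
$O(nK^2+n\log n)$ time~\cite{AGSS89,Lee82}, and a single diagram of order
$k$ in $O(nk+n\log n)$ expected time~\cite{CCZ24}. With $O(1)$ words,
Asano \etal~\cite{AMRW11} compute $\NVD(P)$ in $O(n^2)$ time. Korman
\etal~\cite{K+18} achieve $O((n^2/s)\log s+n\log s\log^*s)$ expected time
with $O(s)$ words. The closest work to ours is by Banyassady
\etal~\cite{B+18}. They compute $\NVD(P)$ and $\FVD(P)$ deterministically
in $O((n^2/s)\log s)$ time. For $K\in O(\sqrt s)$, they obtain the first
$K$ diagrams in time $O\bigl(\frac{n^2K^5}{s}(\log s+K\log K)\bigr)$;
randomization replaces $\log K$ by $2^{O(\log^*K)}$. A
survey~\cite[Open Problem~1]{Survey} asks, among other things, for the
best trade-off, for lower bounds, and for orders beyond $\sqrt s$.

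We show that for all $K$ and all $s\le n/\log^2n$, the time needed to
report the vertices of the first $K$ diagrams is
\begin{align*}
 \Theta\Bigl(\frac{n^2}{S}+\frac{n^2K^2}{S^3}+nK^2\Bigr)
   &\quad\text{if any output order is allowed, and}\\
 \Theta\Bigl(\frac{n^2K}{S}+\frac{n^2K^2}{S^2}+nK^2\Bigr)
   &\quad\text{if the output is ordered.}
\end{align*}
The upper bounds are deterministic (Theorem~\ref{thm:main}), and the lower
bounds allow randomization (Theorem~\ref{thm:lower}). For ordered output
of edges, we obtain time $O((n^2K/s+n^2K^2/s^2)\log(s+1)+nK^2)$, for all
$s$ and $K$ (Theorem~\ref{thm:edges}). This improves the deterministic
bound of~\cite{B+18} by a factor of $\Omega(K^4)$. Unlike the bounds for
vertices, it leaves a polylogarithmic gap, and for constant $K$ it is no
better than the earlier result.

The main difficulty is to divide the problem deterministically into pieces
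of \emph{linear} total size when only $O(1)$ words are available. We do
this in Section~\ref{sec:const}. In Section~\ref{sec:trade}, we process
the pieces with $O(1)$ bits per site, which settles the case $K=1$.
Section~\ref{sec:high} treats higher orders, and Section~\ref{sec:lower}
contains the lower bounds.

\section{Preliminaries and Notation}\label{sec:prelim}

We assume that no three sites are collinear, that no four are cocircular,
and that $n$ exceeds a suitable constant.

Map each site $p$ to the plane $z=|p|^2-2\langle p,(x,y)\rangle$, and let
$H$ be the set of these planes. Any three of them meet in exactly one
point, and no four have a common point. For $X\subseteq H$ and
$u\in\R^3$, let $X_{<u}$ be the set of planes of $X$ strictly below $u$.
Its size is the \emph{level} of $u$ in $X$. In the arrangement of $H$, the
vertices of level $k-1$ or $k-2$ project to the vertices of $\VD^k(P)$,
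and the edges of level $k-1$ project to its edges~\cite{Edels87}. Our
algorithms use no other property of $H$. Thus, after replacing $z$ by
$-z$, they also compute the orders $n-1,\dots,n-K$.

We work in an axis-parallel box $B$ that has all triple intersections in
its interior, and whose floor and ceiling lie below and above all planes.
Points where two planes meet a wall of $B$, or one plane meets a vertical
edge of $B$, also count as vertices. They are not part of the output. We
fix a generic point $o\in B$ below all planes. Both $B$ and $o$ are
handled symbolically, as are any remaining degeneracies.

A \emph{prism} is the closed part of $B$ over a trapezoid and between two
planes, each of which is in $H$ or is the floor or ceiling. The trapezoid
may be a triangle. Two of its sides lie on projections of lines through
two vertices of the arrangement of $H$. The other two lie on lines
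parallel to the $y$-axis through intersection points of such projections.
Hence, a prism is determined by $O(1)$ planes, however it was obtained.
Let $C$ be an intersection of prisms and of halfspaces bounded by planes
of $H$, and let $|C|$ be its number of corners. We overlay the projections
of its upper and lower facets and cut the result into trapezoids. This
\emph{vertical decomposition} splits $C$ into $O(|C|^2)$ prisms. Pieces
with empty interior are always discarded.

For a convex polyhedron $\Delta$, the \emph{conflict list} $X_\Delta$
consists of the planes of $X$ that pass through or below some point of
$\Delta$. An \emph{$(\ell,M)$-cover} of $X$ is a family of prisms with
disjoint interiors and with $|X_\Delta|\le M$ that covers all points of
$B$ of level at most $\ell$ in $X$. Its \emph{cost} is
$\sum_\Delta|X_\Delta|$. We say that $\Delta$ \emph{owns} a point $u$ if
it contains an initial piece of the segment $uo$. Moving toward $o$ never
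increases the level. So it suffices to check the covering property at
generic points, and each vertex of level at most $\ell$ has exactly one
owner in a cover.

\begin{fact}[\cite{CS89}]\label{fa:cs}
An arrangement of $m$ planes has $O(m(\ell+1)^2)$ vertices of level at
most $\ell$.
\end{fact}

\begin{fact}[Shallow cuttings]\label{fa:shallow}
For $m$ planes and $\ell\ge1$, the points of level at most $\ell$ can be
covered by $O(1+m/\ell)$ possibly unbounded tetrahedra with disjoint
interiors and conflict lists of size $O(\ell)$. Such a cutting can be
found deterministically
\begin{itemize}
\item[(a)] in polynomial time, by two rounds of sampling and canonical
triangulation, so that each cell is determined by $O(1)$
planes~\cite{Mat92}; or
\item[(b)] with its conflict lists, in $O(m\log m)$ time and $O(m)$ space,
so that the cells are the regions below the triangles of an upper convex
hull~\cite{CT16}.
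\end{itemize}
\end{fact}

A \emph{range} is a set of planes defined by a condition on their
positions (above, through, below) relative to some points. The number of
points is bounded by a sufficiently large constant. For example, conflict
lists of prisms and of tetrahedra are ranges. On $b$ planes there are
$O(b^{c_0})$ different ranges, for a constant $c_0$. We can enumerate them
with $O(1)$ words, since each point may be replaced by a face of the
arrangement, given by a vertex and three signs. For sets $X$, $A$ and a
weight $w$, let
\[
 \err(X,A,w)=\max_{\text{ranges }D}\;
 \bigl|\,w\,|A\cap X\cap D|-|X\cap D|\,\bigr|.
\]
We need the following form of the merge-and-halve
method~\cite{CM96,BCEG07}.

\begin{fact}\label{fa:stream}
Let $0<\eps<1$. In one pass over a set $X$ of at most $m$ planes, we can
find $A\subseteq X$ and $1\le w\le\max\{1,\eps m\}$ with
$\err(X,A,w)\le\eps m$. This takes $O(m)\,\eps^{-O(1)}$ time. The size of
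$A$ and the number of stored planes and counters are
$(\eps^{-1}\log m)^{O(1)}$.
\end{fact}

\begin{proof}
Buffer $i\ge0$ holds planes of weight $2^i$. Its capacity is
$b_i=\lceil C((i+1)/\eps)^5\rceil$, for a large constant $C$. When it is
full, we two-color it with discrepancy $O(\sqrt{b_i\log b_i})$, in
$b_i^{O(1)}$ time, pass the smaller class to buffer $i+1$, and empty it.
The total error from buffer $i$ is at most $\eps m/(4(i+1)^2)$. At the
first $i$ with $2^ib_i>\eps m/4$, we instead keep all arriving planes.
They form $A$, and $w=2^i$. The planes left in lower buffers have total
weight at most $\eps m/2$.
\end{proof}

Finally, we use limited independence; see Mulmuley~\cite{Mul96} for its
use in geometric sampling. Fix an even constant
$\kappa\ge\max\{4c_0,14\}$. For even $j\le\kappa$, a sum $Z$ of $j$-wise
independent indicators satisfies~\cite{BR94}
\begin{equation}\label{eq:moment}
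 \Ex\bigl[(Z-\Ex Z)^j\bigr]=O\bigl((1+\Ex Z)^{j/2}\bigr).
\end{equation}

\begin{fact}\label{fa:hash}
Let $\Lambda$ be a power of two with $\log n\le\Lambda\le n^{O(1)}$. There
is a family of hash functions $f\colon H\to\{0,1/\Lambda,\dots,1-1/\Lambda\}$,
each given by $O(\log\Lambda)$ bits and evaluated in $\log^{O(1)}n$ time,
with the following property. For random $f$, each value is uniform. For
any set of at most $\Lambda$ planes, there is an event of probability at
most $1/\Lambda$, called a \emph{collision}, such that conditioned on its
absence, their values are uniform and $\kappa$-wise independent.
\end{fact}

\begin{proof}
Read the bits of an index as the coefficients of a polynomial over the
field with $\Lambda^5$ elements, and evaluate it at a random point. A
collision occurs if two planes of the set get the same result. Then apply
a random polynomial of degree less than $\kappa$, and keep $\log\Lambda$
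bits.
\end{proof}

\section{A Constant Workspace Algorithm for Covers}\label{sec:const}

All algorithms in this section use $O(1)$ words. We call a subset of $H$
\emph{simple} if it is described by $O(1)$ words that allow a membership
test in constant time. The conflict list of a prism in a simple set is
simple.

First, we find one sample with a short description that approximates many
sets on average. We thin out the planes in rounds, using a single hash
function per round for all blocks of all sets. Fixing hash functions one
round at a time is an idea from Nisan's simulation of randomized
logarithmic space~\cite{Nisan94}.

\begin{lemma}\label{le:approx}
Let $g$ be a power of two with $\log n\le g\le n$. Suppose we can
enumerate in time $T$ simple sets $X_1,\dots,X_N$ of size at most
$M\le n$, where $N\le n^{O(1)}$. In time $g^{O(1)}(T+Nn)$, we can find a
set $R\subseteq H$ and a function $e$ with
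\[
 \err(X_j,R,w)\le e(X_j)\quad\text{for all $j$},\qquad
 \sum_j e(X_j)\le NM/g.
\]
The weight $w$ depends only on $M$ and $g$, and
$M/g^{16}<w\le\max\{1,M/g^{15}\}$. Both $R$ and $e$ are described by
$O(\log M)$ bits. Membership in $R$ takes $g^{O(1)}$ time, and evaluating
$e(X_j)$ takes $g^{O(1)}n$ time.
\end{lemma}

\begin{proof}
Let $b=g^{16}$ and $R^0=H$. As long as $g^ib\le M$, we choose a hash
function $f_i$, with $\Lambda=gb$, and we set
$R^{i+1}=\{h\in R^i: f_i(h)<1/g\}$. If there are $L$ rounds, we return
$R=R^L$ and $w=g^L$. Note that $L\le\log n\le g$, and that the functions
take $O(L\log g)=O(\log M)$ bits.

In round $i$, cut each $R^i\cap X_j$ into \emph{blocks} of $b$ planes that
are consecutive by index; the last block may be smaller. Let $Q$ be a
block and $f_i$ be random. Summing~\eqref{eq:moment} over the ranges of
$Q$ and taking the $\kappa$-th root gives
\[
 \Ex\bigl[\err(Q,R^{i+1},g)\bigr]
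 \le g\cdot O\bigl(b^{c_0+\kappa/2}\bigr)^{1/\kappa}+gb/\Lambda
 =O(gb^{3/4})\le b/(4g^2).
\]
We try all $f_i$ and take one that minimizes the sum of the errors of all
blocks. The error of a block is computed exactly with $b^{O(1)}$ scans of
the array interval that it spans. For each $j$, these intervals are
disjoint, so the time bound follows.

Let $e^i(X_j)$ be the sum, over the rounds $i'<i$, of $g^{i'}$ times the
errors of the blocks of $X_j$ in round $i'$. By the triangle inequality,
$\err(X_j,R^i,g^i)\le e^i(X_j)$. In particular,
$g^i|R^i\cap X_j|\le M+e^i(X_j)$. Thus, $E_i=\sum_je^i(X_j)$ satisfies
\[
 E_{i+1}-E_i\le\sum_j g^i\Bigl(\frac{|R^i\cap X_j|}{b}+1\Bigr)
 \frac{b}{4g^2}\le\frac{2NM+E_i}{4g^2}.
\]
Hence, $E_L\le2NM(\exp(1/(4g))-1)\le NM/g$, and we set $e=e^L$.
\end{proof}

The next lemma is the key step. It uses a wasteful cover to select a
global sample, and it builds a cover of linear cost from this sample.

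\begin{lemma}\label{le:refine}
There is an absolute constant $c\ge14$ with the following property. Let
$X$ be a simple set of $m$ planes, let $g\ge\log n$ be a power of two, and
let $g^c\le M\le m$ with $\log M=O(\log g)$. Suppose we can enumerate in
time $T$ an $(M/g,M)$-cover of $X$ with at most $gm/M$ prisms. Then, in
time $g^c(T+nm/M)$, we can enumerate an $(M/g^{14},M)$-cover of $X$ with
cost $O(m)$ and at most $g^cm/M$ prisms. If $m=M$, all its conflict lists
have size $O(M/g)$.
\end{lemma}

\begin{proof}
Set $N=gm/M\le n$, $t=\lceil\log_gn\rceil\le g$, $\eps=g^{-14}$, and
$G=g^{21}$. Throughout, $\Delta$ denotes a prism of the given cover. The
algorithm has three phases.

\medskip\noindent\textbf{First phase.}
We find sets $R_1,\dots,R_t$ by $t$ applications of
Lemma~\ref{le:approx} with parameter $G$. They have the same weight $w$,
with $M/G^{16}<w\le M/G^{15}$, and together they take
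$O(t\log M)=O(\log n)$ bits. Let $e_i(\Delta)$ be the error bound for
$R_i$ on $X_\Delta$. We say that $R_i$ \emph{serves} $\Delta$ if
$e_i(\Delta)\le\eps M$.

The $i$-th application uses the following sets: all lists $X_\Delta$; the
$\lceil m/M\rceil$ groups of at most $M$ consecutive planes of $X$; and,
if $N'>0$ prisms are not yet served, $\lceil N/N'\rceil$ more copies of
each of their lists. These are at most $4N$ sets, so their error bounds
sum to at most $4NM/G$. Thus, at most $4N'/(\eps G)\le N'/g^2$ prisms
remain unserved, and in the end every prism is served. The groups ensure
that $w|R_i\cap X|\le2m$.

Let $R=X\cap\bigcup_iR_i$. For $h\in X$, let $d(h)$ be the number of sets
$R_i$ that contain $h$, and let $d(Y)=\sum_{h\in Y}d(h)$. With
$e(\Delta)=\sum_ie_i(\Delta)$, we have for every range $D$
\begin{equation}\label{eq:approx}
 \Bigl|\frac wt\,d(X_\Delta\cap D)-|X_\Delta\cap D|\Bigr|\le e(\Delta),
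 \qquad \sum_\Delta e(\Delta)\le\frac{4m}{g^{19}},
 \qquad \frac wt\,d(X)\le2m.
\end{equation}
Call $\Delta$ \emph{good} if $e(\Delta)\le\eps M$, and \emph{bad}
otherwise. A good prism has $d(R_\Delta)\le\lambda$, where
$\lambda=2tM/w=g^{O(1)}$. Two planes of $R_\Delta$ form a \emph{close
pair} of $\Delta$ if both lie strictly below some point $u$ with
$d((R_\Delta)_{<u})\le\eps\lambda$.

\medskip\noindent\textbf{Second phase.}
Now we choose a sample $A\subseteq R$. Let $p$ be the power of two with
$8g^2w/M\le p<16g^2w/M$, and let $\Lambda$ be the least power of two above
$(g\lambda)^{10}$. Given hash functions $f_1,\dots,f_{8t}$, we put $h$
into $A$ if $f_j(h)<p\,d(h)$ for some $j$. We measure the quality of $A$
by the sum $\Phi$ of the following four penalties.
\begin{itemize}
\item[$\Phi_1$:] For each $\Delta$, take the first $R_i$ that serves it.
Split each set of the form $(R_i\cap X_\Delta)_{<u}$ with at least
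$M/(2gw)$ planes into two halves, by index. Charge $n^2$ for each half
that is disjoint from $A$.
\item[$\Phi_2$:] Charge $|X_{<v}|+3$ for each vertex $v$ of the
arrangement of $A$ that has $|A_{<v}|\le1$ and is owned by a good prism.
\item[$\Phi_3$:] Charge $gM|A_\Delta|$ for each good $\Delta$ and each
close pair of $\Delta$ contained in $A$.
\item[$\Phi_4$:] Charge $gM(1+|A_\Delta|)$ for each bad $\Delta$.
\end{itemize}

We claim that $\Ex[\Phi]=O(m)$ for independent random $f_j$. Let
$p_h=1-(1-p\,d(h))^{8t}$ be the probability that $h\in A$. Set
$\nu(Y)=\sum_{h\in Y}p_h$ and $q=w/(t^2p)$. Since $8t^2p\le1$, we have
$4tp\,d(h)\le p_h\le8tp\,d(h)$. Thus,
\begin{equation}\label{eq:q}
 q\,\nu(Y)=\Theta\bigl(w\,d(Y)/t\bigr),\qquad
 1\le\eps M\le q\le M,\qquad M/q\le16g^4.
\end{equation}

For $\Phi_1$, there are $O(n^4)$ halves, each with between $M/(8gw)$ and
$\lambda$ planes. By Chebyshev's inequality, one $f_j$ selects nothing
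from a given half with probability at most $1/g+1/\Lambda\le2/g$. All of
them fail with probability at most $(2/g)^{8t}\le n^{-7}$. Hence,
$\Ex[\Phi_1]=O(1)$.

The contribution of a good $\Delta$ to $\Phi_2+\Phi_3$ depends only on
$A\cap R_\Delta$, and it is always $O(gM\lambda^3)$. Some $f_j$ has a
collision on $R_\Delta$ with probability at most $8t/\Lambda$, so
collisions contribute $O(m)$ in total. For each good $\Delta$, we may
therefore assume that the events $h\in A$, for $h\in R_\Delta$, are
$\kappa$-wise independent.

For $\Phi_2$, let $v$ be a vertex of the arrangement of $R$. Let
$x_v=\nu(R_{<v})$, and let $\pi_v$ be the product of $p_h$ over the at
most three planes through $v$. If a good prism owns $v$, then its charge
is $O(q(1+x_v))$, by~\eqref{eq:approx} and~\eqref{eq:q}.
By~\eqref{eq:moment} with $j=10$, this charge arises with probability
$O(\pi_v(1+x_v)^{-5})$. For $y\ge1$, the argument of Clarkson and
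Shor~\cite{CS89} gives
\[
 \sum_{v:\,x_v\le y}\pi_v=O\bigl(y^3(1+\nu(R))\bigr)=O(y^3m/q).
\]
Indeed, pick each $h$ independently with probability $p_h/(2y)$. Then such
a $v$ is a vertex of the lower envelope with probability at least
$\pi_v/(16y^3)$, and the envelope has expected complexity $O(1+\nu(R))$.
Summing over $y=1,2,4,\dots$ yields
$\Ex[\Phi_2]=O(m\sum_yy^{-1})=O(m)$.

For $\Phi_3$, replace each $h\in R_\Delta$ by $d(h)$ slightly perturbed
copies, and apply Fact~\ref{fa:shallow} with $\ell=\eps\lambda\ge1$. All
copies of a close pair lie in one of the $O(1/\eps)$ conflict lists.
Hence, the sum of $d(h)d(h')$ over the close pairs $\{h,h'\}$ is
$O(\eps\lambda^2)$, and the sum of $p_hp_{h'}$ is $O(\eps(M/q)^2)$. Given
that $h,h'\in A$, the expectation of $|A_\Delta|$ is $O(M/q)$. Thus,
$\Ex[\Phi_3]=O(N\cdot gM\cdot\eps g^{12})=O(m)$.

For $\Phi_4$, we have $\Ex|A_\Delta|=O((M+e(\Delta))/q)$, and a bad prism
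has $M<e(\Delta)/\eps$. Its expected charge is therefore
$O(g\,(M/q)\,e(\Delta)/\eps)=O(g^{19}e(\Delta))$. By~\eqref{eq:approx},
these charges sum to $O(m)$. This proves the claim.

We fix $f_1,f_2,\dots$ in turn, each time minimizing the conditional
expectation of $\Phi$. To evaluate it, note that $\Phi$ is a sum of
multiples of indicators $[Y\subseteq A,\ Y'\cap A=\emptyset]$ with
$|Y|\le4$. By inclusion-exclusion, each is a signed sum of at most $16$
indicators $[Y''\cap A=\emptyset]$. Given $f_1,\dots,f_j$, such an
indicator has expectation $0$ if $Y''$ is already hit. Otherwise, its
expectation is $\alpha^{8t-j}$, where $\alpha$ is the fraction of the hash
functions that select nothing from $Y''$. We find $\alpha$ by trying all
$g^{O(1)}$ functions. All numbers have a common denominator
$g^{O(t)}=n^{O(1)}$, so they fit into $O(1)$ words. Each prism contributes
$g^{O(1)}$ terms, apart from the single-plane terms of $\Phi_4$, which are
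handled together in one scan. Thus, we spend $g^{O(1)}n$ time per prism.
We obtain a sample $A$ with $\Phi=O(m)$, described by $O(\log n)$ bits. In
particular, $\Phi_1=0$.

\medskip\noindent\textbf{Third phase.}
Let $F$ be the surface formed by the second lowest plane of $A$ over each
point of the floor. We claim that $F$ exists and that all its points have
level at most $M/g$ in $X$. On a generic vertical line, take a point $u$
of level $\lfloor M/g\rfloor$. It lies in some $\Delta$. The first $R_i$
that serves $\Delta$ has at least
$(\lfloor M/g\rfloor-\eps M)/w\ge M/(2gw)$ planes of $X_\Delta$ below $u$.
Since $\Phi_1=0$, two of them are in $A$, so $F$ passes below $u$. The
claim follows by continuity. Hence, every vertex of $F$ has an owner in
the given cover.

The faces of the arrangement of $A$ on $F$ are convex polygons. There are
$O(|A|)$ vertices on $F$, by Fact~\ref{fa:cs}, and
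$|A|\le2tm/w=g^{O(1)}m/M$. Each vertex has $O(1)$ neighbors, which can be
found by scanning $A$. We traverse $F$ by reverse search~\cite{AF96}: the
parent of a vertex is its lexicographically smallest neighbor. By
convexity, this defines a tree rooted at the smallest vertex, and we can
walk through it without a stack. At the smallest vertex of each face, we
start two pointers along its boundary and triangulate it in a zigzag.
Every vertex then lies in $O(1)$ triangles. We output the region below
each triangle, as at most two prisms.

A plane in conflict with such a prism passes through or below a corner of
the triangle. Thus, the lists have size $O(M/g)$, and their total size is
$O(\sum_v(|X_{<v}|+3))$, summed over the vertices of $F$. By
Fact~\ref{fa:cs}, a bad $\Delta$ owns $O(|A_\Delta|)$ of these vertices.
So the total is $O(\Phi_2+\Phi_4)=O(m)$.

Call $\Delta$ \emph{exceptional} if it is bad or if $A$ contains a close
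pair of $\Delta$. Suppose that $\Delta$ is not exceptional and that
$u\in\Delta$ has level at most $\eps M$. Then
$d((R_\Delta)_{<u})\le\eps\lambda$, by~\eqref{eq:approx}. Hence,
$|A_{<u}|\le1$, and $u$ is already covered. It remains to output the part
above $F$ of each exceptional $\Delta$. This part depends only on
$A_\Delta$, and it is empty if $|A_\Delta|<2$. We triangulate the surface
for $A_\Delta$ as before, intersect the region above each triangle with
$\Delta$, and take the vertical decomposition. This gives $O(|A_\Delta|)$
prisms, with lists of size at most $M$. Since $\Phi_3+\Phi_4=O(m)$, the
sum of $1+|A_\Delta|$ over all exceptional prisms is $O(m/(gM))$. So the
cost remains $O(m)$, and for $m=M$ there is no exceptional prism.

All three phases take $g^{O(1)}(T+nm/M)$ time, with an absolute exponent.
\end{proof}

\begin{theorem}\label{thm:cover}
For every constant $\beta\in(0,1/2]$, there is a constant $c_\beta$ such
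that the following holds for $\log^{c_\beta}n\le M\le n$. Using $O(1)$
words and $O(n^2/M^{1-\beta})$ time, we can enumerate an
$(M^{1-\beta},M)$-cover of $H$ with $O(n/M^{1-\beta})$ prisms and cost
$O(n)$.
\end{theorem}

\begin{proof}
Let $\gamma>0$ be a small constant. We first construct a wasteful cover
recursively, starting from $B$. Consider a prism $\Delta$, and let
$m=|H_\Delta|$. If $m\le M$, we output $\Delta$. Otherwise, we apply
Lemma~\ref{le:refine} to $X=H_\Delta$, with the trivial cover $\{B\}$,
with $m$ in the role of $M$, and with $g=\Theta(m^\gamma)$. We intersect
the resulting prisms with $\Delta$ and decompose them to obtain the
children of $\Delta$.

There are $O(m^{c\gamma})$ children. Their lists have size
$O(m^{1-\gamma})$ and total size $O(m)$. Inside $\Delta$, the levels in
$H$ and in $H_\Delta$ agree, so the children cover the generic points of
$\Delta$ up to level $\Omega(m^{1-14\gamma})$. The recursion has depth
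$O(\log\log n)$. Hence, all lists together have size $n\log^{O(1)}n$.

For each ancestor $\Delta$ of the current prism, we store the number of
its current child and a description of this child. Each plane in the
description either occurs in the description of $\Delta$, or belongs to
$H_\Delta$ and is given by its rank there. This needs
$O(\log|H_\Delta|)$ bits. These lengths decrease geometrically, so the
whole stack fits into $O(1)$ words. We can decode it from the root with
$O(\log\log n)$ scans. To advance to the next child, we decode $\Delta$
and run Lemma~\ref{le:refine} again. Thus, an inner node takes
$O(m^{3c\gamma}n)$ time.

Every inner node has $m>M$. For large $c_\beta$, we therefore obtain an
$(M^{1-4c\gamma},M)$-cover with at most $nM^{4c\gamma-1}$ prisms, in
$O(n^2M^{4c\gamma-1})$ time. Now we apply Lemma~\ref{le:refine} once more,
to $H$ and this cover, where $g$ is the least power of two above
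$M^{4c\gamma}$. For small $\gamma$, we have $g^{c+1}\le M^\beta$, and the
theorem follows.
\end{proof}

\section{Obtaining a Time-Space Trade-off}\label{sec:trade}

The workspace holds only $O(s)$ indices, but we would like to handle
$\Theta(S)$ planes per scan. Following Pagter and Rauhe~\cite{PR98} (see
also~\cite{AEK13}), we store approximate positions that become more
precise as the sets get smaller. Let
\[
 \sigma=\min\{S,n\}\qquad\text{and}\qquad
 \tau(m)=m+n\min\{1,(m/\sigma)^4\}.
\]

\begin{lemma}\label{le:codes}
Let $X_0$ be a simple set of $S^{O(1)}$ planes, and let $a\ge4$ be a
constant.
\begin{itemize}
\item[(i)] Each plane of $X_0$ has a \emph{name} of $O(\log S)$ bits from
which its index can be found in $O(1+n/S^a)$ time.
\item[(ii)] Let $X\subseteq X_0$ be a simple set of $O(\sigma)$ planes,
and let $1\le m\le\sigma$. Every set $Y\subseteq X$ of $O(m)$ planes has a
\emph{code} of $O(m\log(2\sigma/m))$ bits from which its planes and their
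names can be listed in $O(\tau(m))$ time. While doing so, we can write the
code of a subset of $Y$ with a parameter $m'\le m$.
\end{itemize}
\end{lemma}

\begin{proof}
We cut the input array into buckets of equal length. Lengths are rounded
down to powers of two, so that shorter buckets are nested in longer ones.
For (i), the length is $\max\{1,n/S^a\}$. A name consists of the bucket of
the plane and of its rank among the planes of $X_0$ in this bucket.

For (ii), the length is $\max\{1,nm^3/\sigma^4\}$, which gives
$O(\sigma^4/m^3)$ buckets. For each plane of $Y$, in index order, we
record its bucket and its rank among the planes of $X$ in that bucket. We
store differences of consecutive bucket numbers, and differences of
consecutive ranks within a bucket. These are $O(m)$ integers with sum
$O(\sigma^4/m^3)$. By concavity of the logarithm, a self-delimiting binary
code for them has $O(m\log(2\sigma/m))$ bits. To list $Y$, we scan its
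$O(m)$ buckets. This scan also yields the ranks within all shorter
buckets.
\end{proof}

Whenever we work inside such a set $X_0$, we store planes by their names
and decode them for each geometric test. The description of a simple
subset is decoded once per scan. All our computations inside $X_0$,
including those of Section~\ref{sec:high}, decode $S^{O(1)}$ names, with
an exponent independent of $a$. For large $a$, the overhead is therefore a
constant factor plus $O(n)$ time for each visit to $X_0$. We charge it to
the first scan of $X_0$.

Now suppose that $K\le S^{O(1)}$. A \emph{task} consists of $O(1)$ convex
polyhedra of constant complexity. Its \emph{region} is their intersection,
and it \emph{owns} the vertices that are owned by all of them. Its
\emph{list} consists of the planes in conflict with all of them. Thus, the
list contains every plane through or below a point of the region. Each
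list has a \emph{nominal size} $m$ and contains $O(m)$ planes. We refine
the tasks in depth-first order, in three phases. At all times, every
vertex of level at most $K$ is owned by exactly one task.

\paragraph{First phase.}
We apply Theorem~\ref{thm:cover} with $\beta=1/2$ and
$M=(S+K)^{\max\{2,c_\beta\}}$. If $M>n$, we use the cover $\{B\}$ instead.
Each prism $\Delta$ becomes a task of nominal size
$\max\{|H_\Delta|,\sigma,K\}$, and its list serves as $X_0$. The nominal
sizes sum to $O(n)$, and the phase takes $O(n^2/\sigma)$ time.

\paragraph{Second phase.}
Let $\rho=\max\{2,\min\{S,\,n/S+\log n\}^\gamma\}$, for a small constant
$\gamma>0$. Consider a task of nominal size $m>\max\{K,s\}$. Let $m'$ be
the largest of $m/\rho$, $K$, $s$, and, if $m>\sigma$, also $\sigma$. By
Fact~\ref{fa:stream}, we find an approximation $A$ of the list with error
and weight $w$ at most $m'$. A point of level at most $K$ has level at
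most $2m'/w$ in $A$. We apply Fact~\ref{fa:shallow}(a) to $A$ with
$\ell=2m'/w$. This gives $O(m/m')$ cells, each in conflict with $O(m'/w)$
planes of $A$, and hence with $O(m')$ planes of the list. Adding one of
the cells to the task gives a child of nominal size $m'$.

Apart from reading the list, this takes $O(m)\rho^{O(1)}$ time and
$(\rho\log S)^{O(1)}$ bits, which is $O(S)$ for small $\gamma$. The ratio
of the initial size to $\sigma$ is at most $\min\{S^{O(1)},n/\sigma\}$,
and $\sigma/s\le\log n$. So we reach size $\max\{K,s\}$ after $O(1)$
steps, and the nominal sizes still sum to $O(n)$.

Lists of nominal size at least $\sigma$ are read as simple sets. The list
of nominal size $\sigma$ on the current path serves as $X$ in
Lemma~\ref{le:codes}. Lists below it are stored by their codes, or as
plain arrays once their nominal size is at most $s$. If $m\le\sigma$, we
do not read the list of the task once per child. Instead, we make the
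children the leaves of a balanced binary tree. A node with $j$ leaves has
nominal size $\min\{m,jm'\}$ and holds the union of their lists. We
extract this union from the list of its parent, by testing each plane
against $O(\rho)$ cells. Along a path, the nominal sizes halve every
$O(1)$ nodes, so all stored lists take $O(S)$ bits.

\paragraph{Third phase.}
If $K<s$, the current list has $O(s)$ planes and resides in the workspace.
We apply Fact~\ref{fa:shallow}(b) with $\ell=K$, and we obtain $O(s/K)$
tasks of nominal size $K$.

\begin{lemma}\label{le:tasks}
Let $K\le S^{O(1)}$. Using $O(s)$ words and $O(n^2/S+n\log n)$ time, we
can enumerate $O(n/K)$ tasks of nominal size $K$ such that each vertex of
level at most $K$ is owned by exactly one of them. The list of the current
task can be read in $O(\tau(K))$ time.
\end{lemma}

\begin{proof}
It remains to bound the time for the last two phases. In the second phase,
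$O(n/m)$ tasks and tree nodes have nominal size in $[m,2m)$, and each list
is read $O(1)$ times. Summing over the powers of two $m\le n$, this takes
$\sum_mO(n/m)\,\tau(m)=O(n^2/\sigma+n\log n)$ time. The remaining work is
$O(n)\rho^{O(1)}=O(n^2/S+n\log n)$, for small $\gamma$. The third phase
takes $O(n\log s)$ time.
\end{proof}

\begin{theorem}\label{thm:nvd}
Let $P$ be a set of $n$ sites in general position in a read-only array,
and let $s\in\{1,\dots,n\}$. We can report the vertices of $\NVD(P)$ and
of $\FVD(P)$, and the triangles and edges of the Delaunay triangulation,
in deterministic time $O(n^2/(s\log n)+n\log n)$, using $O(s)$ words.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{le:tasks} with $K=1$. Each task finds the vertices of
level $0$ that it owns in constant time. We report a Delaunay edge at the
lexicographically smaller endpoint of its Voronoi edge, clipped to $B$.
For $\FVD(P)$, we replace $z$ by $-z$.
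\end{proof}

\section{Higher-Order Voronoi Diagrams}\label{sec:high}

A task of nominal size $K$ may own $\Theta(K^3)$ vertices, and its list
need not fit into the workspace. We subdivide further with a variant of
Chazelle's hierarchical cuttings~\cite{Cha93}. As in his construction,
cells with few vertices get few children. We use prisms in place of
simplices, so that a cell at any depth is determined by $O(1)$ planes.

Fix $X\subseteq H$. For a prism $\Delta$, let $X^\Delta$ be the set of
planes of $X$ that meet $\Delta$. In the next lemma, a vertex is an
intersection of three planes of $X$.

\begin{lemma}\label{le:split}
There are constants $r,m_0>1$ and $\eps,\eta>0$ with the following
property. Let $m\ge m_0$ and $|X^\Delta|\le m$. Suppose we are given
$A\subseteq X^\Delta$ and $w$ with $\err(X^\Delta,A,w)\le\eps m$. In time
polynomial in $|A|$ and with $O(1)$ words, we can split $\Delta$ into
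$O(1)$ prisms, each met by at most $m/r$ planes of $X$. If $\Delta$ is
\emph{poor}, meaning that it has at most $\eta m^3$ vertices in its
interior, there are at most $r^{5/2}$ prisms.
\end{lemma}

\begin{proof}
Let $t=\lceil Cr\log r\rceil$, for a large absolute constant $C$. A set
$Y\subseteq A$ cuts $\Delta$ into convex cells, and we take their vertical
decompositions. Call $Y$ \emph{admissible} if $|Y|\le t$ and if at most
$m/(2rw)$ planes of $A$ meet the interior of each resulting prism. By
exhaustive search, we pick an admissible $Y$ with the fewest prisms. A
plane that meets a prism but not its interior contains one of its at most
eight corners. Hence, each prism is met by at most
$m/(2r)+\eps m+24\le m/r$ planes of $X$.

If $w|A|\le m/(2r)$, the empty set is admissible, and we are done.
Otherwise, draw $t$ planes from $A$ independently at random. With
probability more than $1/2$, they hit every range with at least $|A|/(4r)$
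planes of $A$~\cite{HW87}. Since $w|A|\le2m$, they then form an admissible
set.

Now let $\Delta$ be poor. A vertex on a facet of $\Delta$ lies on the
common line of two planes that crosses the plane of the facet only at this
vertex. So the closed prism contains at most $\eta m^3+3m^2$ vertices.
Count the ordered triples of distinct planes that meet in $\Delta$, and
replace $X^\Delta$ by the weighted set $A$ in one coordinate at a time.
For two fixed planes, the possible third planes form a range. Hence, each
replacement changes the count by at most $4\eps m^3$. Since
$w|A|>m/(2r)$, three random planes of $A$ define a vertex in $\Delta$ with
probability $O(r^3(\eta+\eps+1/m_0))$. We choose $\eta$, $\eps$, and $m_0$
so that this is less than $1/(2t^3)$. Then some admissible $Y$ defines no
vertex in $\Delta$.

Let $C'$ be a cell for this $Y$. Each corner of $C'$ lies on at most two
planes of $Y$, and hence on a facet of $C'$ contained in $\partial\Delta$.
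There are at most six such facets. Each is a face of an arrangement of
$t+O(1)$ lines in the plane of a facet of $\Delta$, and different cells
give different faces. By the zone theorem, the squared face sizes in such
an arrangement sum to $O(t^2)$~\cite{Edels87}. Thus, the number of prisms
is $O(\sum_{C'}|C'|^2)=O(t^2)$. This is at most $r^{5/2}$ for large $r$.
\end{proof}

Start with $N_0$ prisms with disjoint interiors, each met by at most $M$
planes of $X$, and give them nominal size $M$. Applying
Lemma~\ref{le:split} recursively gives a forest, in which the nominal size
drops by a factor of $r$ in each step until it is less than $m_0$. The
\emph{list} of a node $\Delta$ is $X^\Delta$. Let $b(\Delta)$ be the
number of planes of $X$ that pass strictly below all of $\Delta$. If
$\Delta$ has nominal size $m$, the levels of its points lie in
$[b(\Delta),b(\Delta)+m]$.

\begin{lemma}\label{le:count}
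The number of nodes of nominal size $m$ with $b(\Delta)<K$ is
\[
 O\Bigl(\frac{N_0M^{5/2}+|X|M^{3/2}}{m^{5/2}}+\frac{|X|K^2}{m^3}\Bigr).
\]
\end{lemma}

\begin{proof}
Charge each such node to its lowest proper ancestor that is not poor, or
to its root if there is none. This ancestor also has $b<K$. If its nominal
size is $\mu$, it is charged $O((\mu/m)^{5/2})$ times. Nodes of the same
nominal size have disjoint interiors. By Fact~\ref{fa:cs}, the number of
nodes of size $\mu$ that have $b<K$ and are not poor is therefore
$O(|X|(K+\mu)^2/\mu^3)=O(|X|K^2/\mu^3+|X|/\mu)$. The lemma follows by
summing over $\mu=m,rm,\dots,M$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ sites in general position in a read-only array.
Let $s\in\{1,\dots,n\}$, $S=s\log n$, and $K\in\{1,\dots,n-1\}$. Using
$O(s)$ words, we can report each vertex of each of
$\VD^1(P),\dots,\VD^K(P)$ exactly once, in deterministic time
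\[
 O\Bigl(\frac{n^2}{S}+\frac{n^2K^2}{S^3}+nK^2+n\log n\Bigr).
\]
If the output must be ordered, the time is
\[
 O\Bigl(\frac{n^2K}{S}+\frac{n^2K^2}{S^2}+nK^2+nK\log n\Bigr).
\]
\end{theorem}

\begin{proof}
For unrestricted output, we make one \emph{run}, for the levels
$0,\dots,K-1$. For ordered output, we make $K$ runs, where run $k$ is for
the levels $k-2$ and $k-1$. A run traverses the forest in depth-first
order. It enters a node of nominal size $m$ only if
$[b(\Delta),b(\Delta)+m]$ contains one of its levels. At a leaf, we find
the owned vertices and their levels in constant time, and we write the
required records. The forest is the same in all runs. Thus, for ordered
output, a node of nominal size $m$ is entered at most $m+2$ times. Let
$c_1$ be a large constant.

Suppose first that $K\le S^{c_1}$. Each run calls Lemma~\ref{le:tasks}.
For every task, we let $X$ be its list, we use the single root $B$ with
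$M=\Theta(K)$, and we report only vertices owned by the task. For these,
the level in $X$ is the true level. By Lemma~\ref{le:count}, there are
$O(K^3/m^3)$ relevant nodes of nominal size $m$ per task, and
$O(nK^2/m^3)$ in total.

Lists are represented as in Section~\ref{sec:trade}. If $K>\sigma$, they
are simple sets down to the first node of nominal size at most $\sigma$,
and the codes refer to the list of that node. At a node of nominal size
$m$, we apply Fact~\ref{fa:stream} and Lemma~\ref{le:split}. Then we
compute the lists and the values $b$ of the $O(1)$ children. This takes
$O(\tau(m))$ time. The lists on the current path take $O(S)$ bits. The
approximation, the prisms on the path, and the increments of $b$ take
$\log^{O(1)}S$ bits. Summing over the nominal sizes, the total time at the
nodes is
\begin{align*}
 \sum_mO\Bigl(\frac{nK^2}{m^3}\Bigr)\tau(m)
   &=O\Bigl(\frac{n^2K^2}{\sigma^3}+nK^2\Bigr)
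   &&\text{for one run, and}\\
 \sum_mO\Bigl(\frac{nK^2}{m^2}\Bigr)\tau(m)
   &=O\Bigl(\frac{n^2K^2}{\sigma^2}+nK^2\Bigr)
   &&\text{for $K$ runs.}
\end{align*}
If $\sigma=n$, the term $nK^2$ dominates, so we may replace $\sigma$ by
$S$. Adding the time for Lemma~\ref{le:tasks} gives the result.

Now suppose that $K>S^{c_1}$, so that $\sigma=S$. We take $X=H$. The roots
are the $O(n/K)$ prisms from Theorem~\ref{thm:cover}, with $\beta=1/11$
and $M=K^{11/10}$. If this exceeds $n$, we use the root $B$ and $M=n$.
Generating the roots takes $O(n^2/K)$ time per run. By
Lemma~\ref{le:count}, the number of relevant nodes of nominal size $m$ is
$O(nK^{7/4}/m^{5/2}+nK^2/m^3)$. This is always $O(nK^2/m^{5/2})$, and it
is $O(nK^2/m^3)$ for $m\le M_1$, where $M_1=S^{c_1/2}\le\sqrt K$.

The list of the first node of nominal size at most $M_1$ on the current
path serves as $X_0$. From there on, the algorithm and its analysis are as
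before. For the larger nodes, we store only the root and the sequence of
child numbers, which takes $O(\log n)$ bits. We recompute the path from
the root at each move. To split such a node, we apply
Lemma~\ref{le:approx} to its list, with $g=\Theta(\log n)$. This gives an
approximation with $\log^{O(1)}n$ planes, which Lemma~\ref{le:split}
accesses by scanning. Hence, a move takes $n\log^{O(1)}n$ time. Even in
$K$ runs, there are only $O(nK^2/M_1^{3/2})$ moves. Since $S\ge\log n$,
they take $O(n^2K^2/S^3)$ time for large $c_1$.
\end{proof}

The two endpoints of an edge may be owned by different tasks. To report
them together, we combine our hierarchy with the batch processing of
Banyassady \etal~\cite{B+18}.

\begin{theorem}\label{thm:edges}
In the setting of Theorem~\ref{thm:main}, we can report each edge of
$\VD^1(P),\dots,\VD^K(P)$ exactly once, with its endpoints and with
ordered output, using $O(s)$ words and deterministic time
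\[
 O\Bigl(\Bigl(\frac{n^2K}{s}+\frac{n^2K^2}{s^2}\Bigr)\log(s+1)+nK^2\Bigr).
\]
\end{theorem}

\begin{proof}
We run the ordered algorithm, whose time is within the claimed bound. In
run $k$, each vertex emits a ray along each of its three edges of level
$k-1$. We determine the first plane hit by the ray. We report the edge if
there is no hit, or if the hit is lexicographically larger than the
origin.

We use the following tool. If none of $j$ planes meets a convex set $Q$,
then $Q$ lies in one cell of their arrangement. In $O(j\log j)$ time and
with $O(j)$ words, we can preprocess this cell so that rays starting in
$Q$ are answered in $O(\log j)$ time~\cite{DK90}.

If $K\le s$, a \emph{unit} is a task of nominal size $s$. There are
$O(n/s)$ units, each visited $K$ times. If $K>s$, a unit is the first node
on a path that has nominal size at most $s$ or is a leaf. Then there are
$O(nK^2/s^3)$ units, each visited $O(s)$ times. The \emph{region} of a
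node is its prism, intersected with the region of its task, if any. Every
plane that meets the region of a node or of a unit is in its list.

We first shoot each ray against the list of its unit. At the leaf, we use
brute force. If the nearest hit so far lies in the region of the current
node, it is final. Otherwise, the ray \emph{leaves} the node. Unless this
node is a unit or the root of a task, we continue at the parent. There, we
apply the tool to the planes in the list of the parent that are not in the
list of the child. A leaving ray starts at the first or the last vertex of
its line in the region. Hence, over all runs, $O(m^2)$ rays leave a node
of nominal size $m$. The queries and the $O(m)$ constructions of the tool
take $O(m^2\log(m+1))$ time per node, and $O(nK^2)$ time in total. The
structures along a path take $O(s)$ words.

If $K\le s$, then $O(nK)$ rays leave the roots of the tasks. For $K<s$, we
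continue with the cutting from the third phase of
Section~\ref{sec:trade}. The union of its cells, clipped to $B$, is
convex. It contains the ray up to its first hit in the list of the unit,
if there is one. By ray shooting and planar point location, we find in
$O(\log s)$ time the point where the ray exits the union, and a cell
containing this point. The first plane hit passes through or below the
origin or the exit point. So it lies in one of two conflict lists of size
$O(K)$. This step takes $O(nK(K+\log s))$ time in total, including the
preprocessing.

Finally, we collect the unfinished rays of the current unit in a buffer of
size $s$. When the buffer is full, or when we leave the unit, we read the
planes outside the list of the unit in batches of $s$, and we apply the
tool to each batch. This takes $O(n\log(s+1))$ time. It happens $O(nK/s)$
times if $K\le s$, and $O(nK^2/s^2)$ times if $K>s$.
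\end{proof}

\section{Matching Lower Bounds}\label{sec:lower}

We follow the method of Borodin and Cook~\cite{BC82} and of
Beame~\cite{Beame91}. We assume only that the algorithm has $2^{O(S)}$
states, where $S\ge\log n$, and that one step reads at most one site and
writes $O(1)$ records.

Let $N=\lfloor n/2\rfloor$. All sites have the form $(x,x^2)$, for
positive integers $x$. There are $n-N$ \emph{anchors}, and anchor $i$ is
at $x=i(N+1)$. There are also $N$ \emph{fillers}. Filler $j$ picks a
\emph{bin} $z_j\in\{1,\dots,N\}$ independently and uniformly at random,
and it is placed at $x=(z_j-1)(N+1)+j$. Let $F_i$ be the number of fillers
in the bins $1,\dots,i$.

On the parabola, the equation of the circle through the points with
abscissas $x_1<x_2<x_3$ becomes
$(x-x_1)(x-x_2)(x-x_3)(x+x_1+x_2+x_3)=0$. Thus, the sites are in general
position, and a site lies inside this circle exactly if $x<x_1$ or
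$x_2<x<x_3$. An \emph{anchor triple} $a<b<c\le N$ therefore has level
\begin{equation}\label{eq:level}
 (a-1+F_a)+(c-b-1+F_c-F_b).
\end{equation}

\begin{lemma}\label{le:guess}
Fix the bins of at most $N/2$ fillers. Fix a set of anchor triples that
involves at least $v$ anchors, and a claimed level for each triple. Then
all claims are correct with probability at most $3\sqrt N\exp(-v/6)$.
\end{lemma}

\begin{proof}
We can greedily select $u\ge v/3$ triples, each with an anchor that occurs
in no earlier one. By~\eqref{eq:level}, their claims are linearly
independent equations in $F_1,\dots,F_N$. Hence, they are also independent
equations in the numbers of free fillers in the $N$ bins. Such a system
determines some $u$ of these numbers from the others.

Let $N'\in[N/2,N]$ be the number of free fillers. Replace the $N$ numbers
by independent Poisson variables with mean $N'/N$. Each takes any given
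value with probability at most $\exp(-1/2)$. So the system holds with
probability at most $\exp(-u/2)$. We recover the true distribution by
conditioning on the sum being $N'$, and this event has probability at
least $1/(3\sqrt N)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $S\ge\log n$ and $K\in\{1,\dots,n-1\}$. Suppose that a randomized
algorithm with $O(S)$ bits of workspace reports the vertices, or the
edges, of $\VD^1(P),\dots,\VD^K(P)$. Suppose that on every input in
general position with $O(\log n)$-bit integer coordinates, it takes
expected time at most $T$ and is correct with probability at least $2/3$.
Then
\[
 T=\Omega\Bigl(\frac{n^2}{S}+\frac{n^2K^2}{S^3}+nK^2\Bigr).
\]
If the output is ordered, then
\[
 T=\Omega\Bigl(\frac{n^2K}{S}+\frac{n^2K^2}{S^2}+nK^2\Bigr).
\]
\end{theorem}

\begin{proof}
An edge contains the records of its endpoints. So it suffices to consider
vertex records, with repetitions allowed. Each record states the level of
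its triple.

Let $Z$ be the number of anchor triples of level less than $K$. Such a
triple has $a\le K$ and $c-b\le K$, so $Z\le NK^2$. For $K\ge16$, there
are $\Omega(NK^2)$ triples with $a\le K/8$ and $c-b\le K/8$. Each has
expected level less than $K/2$, so it is counted with probability at least
$1/2$. For $K<16$, each triple $(1,b,b+1)$ has level $0$ with probability
$(1-2/N)^N=\Omega(1)$. In both cases, $\Ex[Z]=\Omega(NK^2)$. Hence,
$Z=\Omega(nK^2)$ with probability $\Omega(1)$.

We may assume that $T\le n^4$. If we stop the algorithm after $6T$ steps,
it still succeeds on each input with probability at least $1/2$. Divide
the computation into \emph{segments} of $\lfloor N/2\rfloor$ steps. Fix
the random bits for every step, a segment, and a state at its start. Then
the segment is a decision tree. Each leaf fixes the bins of at most $N/2$
fillers and determines the output of the segment. We apply
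Lemma~\ref{le:guess} at each leaf, with $v=CS$ for a large constant $C$,
and we take a union bound over all segments and states. It follows that,
with probability at least $1-1/n$, no segment writes only correct records
while its anchor triples involve $v$ or more anchors.

Consequently, there is a correct execution of at most $6T$ steps in which
$Z=\Omega(nK^2)$ and in which the anchor triples of each segment involve
fewer than $v$ anchors. The output size shows that $T=\Omega(nK^2)$. In
particular, the number $J$ of segments satisfies $J+K=O(T/n)$.

A segment writes at most $v^3$ different anchor triples. It also writes at
most $vK^2$, since for each $b$ there are at most $K$ choices for $a$ and
at most $K$ for $c$. Thus, $J\min\{v^3,vK^2\}=\Omega(nK^2)$, which gives
the first bound.

If the output is ordered, we also cut the output wherever the order
changes. This gives at most $J+K$ pieces, each with at most two different
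levels. For a given level, $a$ and $b$ determine $c$,
because~\eqref{eq:level} is strictly increasing in $c$. So a piece
contains at most $2\min\{v^2,vK\}$ different anchor triples. Hence,
$(J+K)\min\{v^2,vK\}=\Omega(nK^2)$, which gives the second bound.
\end{proof}

For $s\le n/\log^2n$, we have $n\log n\le n^2/S$. In this range,
Theorems~\ref{thm:main} and~\ref{thm:lower} match for every $K$.

\section{Conclusion}

We have determined the time needed to report the vertices of the first
$K$ Voronoi diagrams, for all $K$ and for all workspaces from $O(1)$ to
$n/\log^2n$ words. Randomization does not help in this range, but the
order of the output matters. For example, if $K=S\le\sqrt n$, then ordered
output takes $\Theta(n^2)$ time, while unrestricted output takes
$\Theta(n^2/S+nS^2)$ time.

Two gaps remain. For edges with both endpoints,
Theorem~\ref{thm:edges} exceeds the lower bound by a factor of up to
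$O(\log n\log(s+1))$ in the first term and $O(\log^2n\log(s+1))$ in the
second. The loss comes from edges that pass through many cells of a cover,
and we do not know whether it can be avoided. Also, for $s>n/\log^2n$, our
lower bound does not account for the terms $n\log n$ and $nK\log n$. The
first is necessary for algebraic decision trees, but the second can be
reduced to $n\log n$ when $s=n$, and the transition is open.

\end{document}
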